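\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\Gr{\mathbf{G}}
\def\FF{\widehat}
\def\d{\delta}
\def\o{\omega}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title{On linear programming bounds for sets with small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

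\begin{center}
Annotation.
\end{center}

{\it\small
Let $A$ have density $\d$ in a finite abelian group and let $|A-A|\le K|A|$.
The first linear programming bounds for spherical and for binary codes can be read as lower bounds for the largest non--trivial Fourier coefficient of $A$.
We show that they remain true when the length of the code is replaced by the doubling constant (by twice this constant in the binary case).
In particular, for $\log K\ll \log(1/\d)\le K$ some non--trivial coefficient has modulus $\gg |A|\,(\log(1/\d)/(K\log K))^{1/2}$.
This answers a question of Shkredov up to the logarithmic gap that is open already for codes.
We also find a coefficient of modulus $(1-O(\d^{2/K}))|A|$, and here $K$ cannot be replaced by anything smaller than $K-1$.
}

\section{Introduction}

Throughout the paper $\Gr$ is an abelian group of finite order $N>1$ and $A\subseteq \Gr$ is a non--empty set with
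\[
|A|=\d N\,,\qquad |A-A|\le K|A|\,.
\]
For a character $\chi$ of $\Gr$ put $\FF{A}(\chi)=\sum_{a\in A}\overline{\chi(a)}$. Writing $\chi_0$ for the principal character, let
\[
\M(A):=\max_{\chi\ne\chi_0}|\FF{A}(\chi)|\,,\qquad
\M_+(A):=\max_{\chi\ne\chi_0}\mathrm{Re}\,\FF{A}(\chi)\le \M(A)\,.
\]
Our question is how small $\M(A)/|A|$ can be when $K$ and $\d$ are given.

The Parseval identity yields $\M^2(A)\ge(1-K\d)|A|^2/K$, and this has been improved at the two ends of the range of densities.
If $\d$ is exponentially small, then the slow growth of iterated sumsets produces a coefficient of nearly maximal size, see \cite{Schoen}, \cite[Section 4]{GR}, \cite{Sanders}.
If $K\to\infty$ and $K^3\d\to0$, then Lev and Shkredov \cite[Theorem 6]{LS} gain the factor $(1+\sqrt5)/2-o(1)$.
Shkredov \cite{Sh} went on to show that sets with $100K^2\d\le 1$ and $\M^2(A)\le M|A|^2/K$ correlate with Bohr sets.
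Using an estimate of Katz \cite{Katz}, he also exhibited sets with
\begin{equation}\label{f:Katz}
K^{d-1}\d\sim1\,,\qquad \M^2(A)\le (d-1)^2\,\frac{|A|^2}{K}\,,
\end{equation}
and he asked for the right bounds on $\M(A)$ at such densities \cite[Problem 22]{Sh}.

Our main result covers all densities. For $0<\eps<1$ put
\[
R(\eps):=\frac{1+u}{2u}\log\frac{1+u}{2u}-\frac{1-u}{2u}\log\frac{1-u}{2u}\,,\qquad u=\sqrt{1-\eps^2}\,.
\]
One has $R(\eps)=\frac12\eps^2\log(1/\eps)+O(\eps^2)$ for $\eps\le 1/2$.

\begin{theorem}\label{t:main}
Let $K^{-1/2}\le\eps<1$ and suppose that $\M_+(A)\le\eps|A|$. Then
\begin{equation}\label{f:main}
\log\frac1\d\le 2K R(\eps)+O\left((K\eps^2)^{2/3}\log\frac2\eps\right),
\end{equation}
where the implied constant is absolute.
\end{theorem}

\begin{corollary}\label{c:main}
There is an absolute constant $C$ such that if $L=\log(1/\d)$ satisfies $C\log(2K)\le L\le K$, then
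\begin{equation}\label{f:cor}
\M^2(A)\gg\frac{|A|^2}{K}\cdot\frac{L}{\log(2K/L)}\,.
\end{equation}
\end{corollary}

At polynomial densities we obtain explicit constants. Consider the symmetric $d\times d$ matrix whose only non--zero entries are $\sqrt{\lfloor j/2\rfloor}$ in the positions $(j-1,j)$ and $(j,j-1)$, $2\le j\le d$. Let $\lambda_d$ be the square of its largest eigenvalue.

\begin{theorem}\label{t:poly}
Fix an integer $d\ge2$. If $K\to\infty$ and $K^{d-1}\d\to0$, then
\[
\M^2(A)\ge(\lambda_d-o(1))\,\frac{|A|^2}{K}\,.
\]
Here $\lambda_2=1$, $\lambda_3=2$, $\lambda_4=2+\sqrt2$. Further, $\lambda_d\ge d-1$ for all $d$, and $\lambda_d/d\to2$ as $d\to\infty$.
\end{theorem}

We comment on these statements.
First, suppose that $|A|=n$ and $\M_+(A)\le\eps n$. Then the vectors $n^{-1/2}(\chi(a))_{a\in A}$ form a spherical code of size $N$ in $\mathbb{R}^{2n}$ with inner products at most $\eps$. For fixed $\eps$ the bound of Kabatiansky and Levenshtein \cite{KL} gives $\log N\le(2+o(1))nR(\eps)$.
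Theorem \ref{t:main} says that $n$ can be replaced by $K$, and $N$ by $1/\d$, with no loss in the main term, although $A$ may be arbitrarily large compared with $K$.
In $\F_2^n$ we prove the same for the first bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}, see Theorem \ref{t:binary}.
For very sparse sets we show in Theorem \ref{t:sparse} that
\[
\M(A)\ge(1-O(\d^{2/K}))\,|A|\,.
\]

Second, Theorem \ref{t:poly} replaces the constant $(1+\sqrt5)/2$ of \cite{LS} by $2+\sqrt2$ under the same hypothesis.
Our results also limit the sets to which the structural theorems of \cite{Sh} apply.
If $\M^2(A)\le M|A|^2/K$ with $1\le M\le K/4$, then \eqref{f:main} forces $\d\ge K^{-O(M)}$. Hence the Bohr set in \cite[Theorem 1]{Sh} has dimension $O(M^3\log K)$.
The case $d=3$ shows that the first alternative in \cite[Corollaries 8, 21]{Sh}, namely $\M^2(A)\ge(2-\eps)|A|^2/K$, always holds once $K$ is large and $K^2\d$ is small in terms of $\eps$.

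Third, we do not determine the exact order of $\M(A)$.
Random sets show that \eqref{f:cor} is optimal up to the logarithm in the denominator (Example \ref{e:random}), and by \eqref{f:Katz} the best constant in Theorem \ref{t:poly} lies between $\lambda_d$ and $d^2$.
For $K=|A|$ this is the well--known gap in the theory of $\eps$--biased sets and almost orthogonal vectors \cite{AGHP}, \cite{Alon}.
The bounds of \cite{KL}, \cite{MRRW} were recently sharpened, see \cite{Barg}, but as far as we know the order $\eps^2\log(1/\eps)$ has not been improved.
Any gain of an unbounded factor in \eqref{f:cor} would therefore be new even for codes.

Finally, the proofs use no structural theory and no Pl\"unnecke--type inequalities.
Like Friedman and Tillich \cite{FT} and Navon and Samorodnitsky \cite{NS}, we construct a function with small support and large Rayleigh quotient.
We take it to be a truncated square root of the distribution of a random walk with steps in $\pm A$.
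The walk is controlled by the projection argument behind the Fisher information inequality of Stam and Blachman \cite{Stam}, \cite{Blachman} (see also \cite{DKS}, \cite{Johnson}).
The link with doubling is that the $\chi^2$--information between $X$ and $X-X'$ equals $|A-A|/|A|-1$ when $X,X'$ are independent and uniform on $A$.
The following example shows what to expect.

\begin{example}\label{e:intr}
Let $\Lambda$ be a basis of $\F_p^n$, where $p$ is large, let $H$ be any finite abelian group and put $A=H\times\Lambda$. Thus $|A-A|/|A|\approx n$.
Choose $X_i,X_i'\in A$ independently at random.
The difference $X_1-X_1'$ typically determines the coset of $H$ containing $X_1$.
If we only know $\sum_{i\le k}(X_i-X_i')$, where $k$ is much smaller than $n$, then about $k$ cosets remain possible.
So a further step of the walk cancels one of the previous steps with probability about $k/n$, rather than $1/n$. This is the source of Fourier coefficients of size $|A|\sqrt{k/n}$.
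In general there is no subgroup $H$, but the sets $A\cap(A+y)$ can take the place of its cosets.
\end{example}

\section{Definitions and notation}

We identify a set with its indicator function and put $A_y=A\cap(A+y)$ and $\mu=A/|A|$. The average over $a\in A$ is denoted by $\E_a$. For real functions on $\Gr$ let
\[
\langle f,f'\rangle=\sum_x f(x)f'(x)\,,\qquad (f*f')(x)=\sum_y f(y)f'(x-y)\,.
\]
Separating the principal character in the Parseval identity, we get
\begin{equation}\label{f:mixing}
\langle\mu*f,f'\rangle\le\frac{\M(A)}{|A|}\,\|f\|_2\|f'\|_2+\frac{\|f\|_1\|f'\|_1}{N}\,.
\end{equation}
In the same way, if $\M_+(A)\le\eps|A|$ and $0\le\eps\le1$, then
\begin{equation}\label{f:FK}
\langle\mu*f,f\rangle\le\left(\eps+(1-\eps)\frac{|\supp f|}{N}\right)\|f\|_2^2\,.
\end{equation}

The entropy of a probability distribution $P$ on $\Gr$ is $H(P)=-\sum_xP(x)\log P(x)$.
We write $\E[\xi;\Omega]$ for the expectation of $\xi$ multiplied by the indicator of an event $\Omega$. For $\xi>0$ the H\"older inequality gives
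\begin{equation}\label{f:Holder}
\E[\xi^{-1/2};\Omega]\ge\P(\Omega)^{3/2}(\E\xi)^{-1/2}\,.
\end{equation}
We use the Efron--Stein inequality and two standard properties of the Poisson law, see \cite[Chapter 3]{BLM}.

\begin{lemma}\label{l:standard}
Let $F$ be a function of finitely many independent random variables and let $F_i$ be a function of all of them except the $i$th. Then $\Var F\le\sum_i\E(F-F_i)^2$.
If $T$ has the Poisson distribution with mean $t$, then
\begin{equation}\label{f:Poisson}
\E\, Tb(T)=t\,\E\, b(T+1)\,,\qquad \Var b(T)\le t\,\E\,(b(T+1)-b(T))^2
\end{equation}
for any function $b$ of at most polynomial growth.
\end{lemma}

The letters $X,X',X_1,X_1',\dots$ denote independent random variables uniformly distributed on $A$. We put $Y=X-X'$, $Y_i=X_i-X_i'$ and
\[
S_{k,l}=X_1+\dots+X_k-X_1'-\dots-X_l'\,,\qquad p_{k,l}(x)=\P(S_{k,l}=x)\,.
\]
We write $x^+=\max\{x,0\}$. Logarithms are natural, and the constants in $O$, $\ll$, $\gg$, $\asymp$ are absolute unless stated otherwise.

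\section{The model case}

We begin with polynomial densities, where the walk makes a bounded number of steps.

For $a\in A$ and $y\in A-A$ put $\phi_y(a)=|A|A_y(a)/|A_y|$, so that
\[
\P(X=a\mid Y=y)=\frac{\phi_y(a)}{|A|}\,,\qquad \P(X'=a\mid Y=y)=\frac{\phi_{-y}(a)}{|A|}\,.
\]
Clearly $\E\phi_Y(a)=1$. Let $n_a=\E\phi_Y(a)^2\ge1$. Since $\P(Y=y)=|A_y|/|A|^2$, we have $n_a=\sum_{y\in A-A}A_y(a)/|A_y|$, and therefore
\begin{equation}\label{f:n_a}
\E_a n_a=\frac{|A-A|}{|A|}\le K\,.
\end{equation}

\begin{lemma}\label{l:average}
Let $k,l\ge1$, $J=\min\{k,l\}$, $a\in A$, and put $\Phi_a^\pm=J^{-1}\sum_{i=1}^J\phi_{\pm Y_i}(a)$. Then for all $x\in\Gr$
\begin{equation}\label{f:average}
p_{k-1,l}(x-a)=\E[\Phi_a^+;S_{k,l}=x]\,,\qquad p_{k,l-1}(x+a)=\E[\Phi_a^-;S_{k,l}=x]\,.
\end{equation}
Moreover, $\E\Phi_a^\pm=1$, $\Var\Phi_a^\pm=(n_a-1)/J$ and $\Cov(\Phi_a^+,\Phi_a^-)\ge-1/J$.
\end{lemma}

\begin{proof}
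Let $i\le J$. The variable $S_{k,l}-Y_i$ is independent of $(X_i,X_i')$, and so
\[
p_{k-1,l}(x-a)=|A|\,\P(X_i=a,\ S_{k,l}=x)=\E[\phi_{Y_i}(a);S_{k,l}=x]\,.
\]
Averaging over $i$ gives the first formula. The second is obtained in the same way from $X_i'$.
The remaining claims hold because the $Y_i$ are independent and symmetric and $\phi\ge0$.
\end{proof}

Consider the alternating walk $Z_j=S_{\lceil j/2\rceil,\lfloor j/2\rfloor}$, let $q_j$ be its distribution and put $\rho_j=q_{j-1}(Z_{j-1})/q_j(Z_j)$ for $j\ge2$.
By \eqref{f:average} and \eqref{f:n_a},
\begin{equation}\label{f:rho}
\E\rho_j=\E_a\sum_{x:\,q_j(x)>0}\frac{q_{j-1}(x\mp a)^2}{q_j(x)}
=\E_a\E\left(\E[\Phi_a^\pm\mid Z_j]\right)^2\le1+\frac{K-1}{\lfloor j/2\rfloor}\le K\,,
\end{equation}
with the upper signs for odd $j$ and the lower signs for even $j$. This is the general form of the observation in Example \ref{e:intr}.

\begin{proof}[Proof of Theorem \ref{t:poly}]
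We may assume that $\M^2(A)\le\lambda_d|A|^2/K$. Fix a large number $L$. In this proof the constants in $O$ depend on $d$ only, while the terms $o(1)$ may depend on $L$ as well.

Let $U,V\subseteq\Gr$, $f=U\sqrt{q_{j-1}}$ and $f'=V\sqrt{q_j}$. By the definition of $\rho_j$,
\begin{equation}\label{f:edge}
\E[\rho_j^{-1/2};Z_{j-1}\in U,\ Z_j\in V]=
\begin{cases}
\langle\mu*f,f'\rangle & \text{for odd } j,\\
\langle\mu*f',f\rangle & \text{for even } j.
\end{cases}
\end{equation}
For $1\le j\le d$ put
\[
B_j=\{x:|A|q_j(x)\ge(LK)^{1-j}\}\,,\qquad C_j=\{x\in B_j:|A|q_j(x)\le(K/L)^{1-j}\}\,.
\]
Then $\|B_j\sqrt{q_j}\|_1^2\le|B_j|\le(LK)^{j-1}|A|$. Hence for $i\ne j$
\begin{equation}\label{f:principal}
N^{-1}\|B_i\sqrt{q_i}\|_1\|B_j\sqrt{q_j}\|_1\le(LK)^{d-3/2}\d=o(K^{-1/2})\,.
\end{equation}

Let $\Omega_1$ be the event that $\rho_j\le LK$ for all $2\le j\le d$. By \eqref{f:rho} we have $\P(\Omega_1)\ge1-d/L$.
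Since $|A|q_j(Z_j)=(\rho_2\cdots\rho_j)^{-1}$, on $\Omega_1$ each $Z_j$ lies in $B_j$.
Thus \eqref{f:edge}, \eqref{f:mixing} and \eqref{f:principal} give $\E[\rho_j^{-1/2};\Omega_1]\le(\sqrt{\lambda_d}+o(1))K^{-1/2}$, whence
\[
\P(\Omega_1,\ \rho_j<K/L)\le(\sqrt{\lambda_d}+o(1))L^{-1/2}\,.
\]
So the event $\Omega$ that all $\rho_2,\dots,\rho_d$ lie in $[K/L,LK]$ has probability $1-O(L^{-1/2})$. On $\Omega$ each $Z_j$ lies in $C_j$.

Put $f_j=C_j\sqrt{q_j}$. Then $\|f_j\|_2\le1$, and for $i<j$
\[
\langle f_i,f_j\rangle\le\|f_i\|_1\|f_j\|_\infty\le(LK)^{(i-1)/2}(K/L)^{(1-j)/2}=o(1)\,.
\]
Let $(c_j)$ be the non--negative unit eigenvector with eigenvalue $\sqrt{\lambda_d}$ of the matrix defining $\lambda_d$. Put
\[
f=\sum_{j\ \mathrm{even}}c_jf_j\,,\qquad f'=\sum_{j\ \mathrm{odd}}c_jf_j\,.
\]
Then $2\|f\|_2\|f'\|_2\le\|f\|_2^2+\|f'\|_2^2\le1+o(1)$.
On the other hand, all $f_j$ are non--negative, so \eqref{f:edge}, \eqref{f:Holder} and \eqref{f:rho} give
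\[
2\langle\mu*f,f'\rangle\ge2\sum_{j=2}^dc_{j-1}c_j\,\E[\rho_j^{-1/2};\Omega]
\ge\left(1-O(L^{-1/2})-o(1)\right)\sqrt{\lambda_d/K}\,.
\]
We compare this with \eqref{f:mixing} and \eqref{f:principal}. As $L$ is arbitrary, the bound for $\M(A)$ follows.

The values of $\lambda_2,\lambda_3,\lambda_4$ are computed directly. The row with index $d-1$ has squared norm $d-1$, so $\lambda_d\ge d-1$.
The row sums give $\lambda_d\le2d$, and the indicator of the last $\lfloor\sqrt d\rfloor$ coordinates, used as a test vector, gives $\lambda_d\ge(2-o(1))d$ as $d\to\infty$.
\end{proof}

The constant $\lambda_2=1$ is attained at densities far below $1/K$.

\begin{example}
Let $q$ be a power of two and let $A=\{(x,x^{q+1}):x\in\F_{q^3}\}\subseteq\F_{q^3}^2$ be the graph of a Gold--type function \cite{Gold}.
For $a\ne0$ the additive map $x\mapsto a^qx+ax^q$ has kernel $a\F_q$. So we can take $K=q^2$, and then $\d=K^{-3/2}$.
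For $b\ne0$ the polar form of $\mathrm{Tr}(bx^{q+1})$ has radical $\{x:b^qx^{q^2}=bx\}$, which has at most $q$ elements.
Hence $\M^2(A)\le q^4=|A|^2/K$.
\end{example}

\begin{remark}
Small doubling cannot be replaced by large additive energy in our results.
Let $V$ be a non--trivial finite abelian group, $\Gr=\Z/J\Z\times V^J$ and $A=\{(i,y):y_i=0\}$.
Every non--trivial Fourier coefficient of $A$ has modulus $0$ or $|A|/J$.
So the energy $N^{-1}\sum_\chi|\FF{A}(\chi)|^4$ is at least $|A|^3/J^2$ and $\M^2(A)=|A|^2/J^2$, while $\d=1/|V|$ is arbitrarily small.
\end{remark}

\section{General case}

For long walks it is convenient to make the number of steps random.
In this section $\M_+(A)<|A|$, so $A$ generates $\Gr$.
Let $T_+,T_-$ be Poisson variables with mean $t$, independent of each other and of all $X_i,X_i'$. For an integer $m\ge0$ let $P_{m,t}$ be the distribution of
\[
Z=S_{m+T_+,\,m+T_-}\,.
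\]
The function $P_{m,t}$ is even, it is positive for $t>0$, and $P_{m,t}*P_{m',t'}=P_{m+m',t+t'}$.

For a positive distribution $P$ and $a\in\Gr$ put
\[
\psi_a^P(x)=\frac{P(x-a)}{P(x)}-1\,,\qquad I_a(P)=\sum_xP(x)\psi_a^P(x)^2\,.
\]
The function $\psi_a^P$ has mean zero with respect to $P$, and $I_{-a}(P)=I_a(P)$ if $P$ is even.
If $U,V$ are independent with positive distributions $P,Q$, then
\begin{equation}\label{f:score}
\E\left[(1+\psi_a^P(U))(1+\psi_b^Q(V))\mid U+V\right]=1+\psi_{a+b}^{P*Q}(U+V)\,.
\end{equation}
For $b=0$ the positivity of $Q$ is not needed, and we see that $\psi_a^{P*Q}(U+V)$ is a conditional expectation of $\psi_a^P(U)$. In particular, $I_a(P*Q)\le I_a(P)$.

\begin{lemma}\label{l:Fisher}
Let $m\ge1$, $t>0$, $P=P_{m,t}$ and $\o(t)=1+3\min\{1,t^{-1/2}\}$. Then for every $a\in A$
\[
I_a(P)\le\frac{\o(t)n_a}{t}\,,\qquad
\sum_xP(x)\left(\psi^P_a(x)-\psi^P_{-a}(x)\right)^2\le\frac{2\o(t)(n_a+1)}{t}\,.
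\]
\end{lemma}

\begin{proof}
By \eqref{f:score} we may take $m=1$. Given $T_\pm$, define $\Phi_a^\pm$ as in Lemma \ref{l:average} with $J=1+\min\{T_+,T_-\}$, and put $W_\pm=T_\pm\Phi_a^\pm/t$.
By \eqref{f:Poisson} and \eqref{f:average},
\[
P(x-a)=\E\left[\frac{T_+}{t}\,p_{T_+,1+T_-}(x-a)\right]=\E[W_+;Z=x]\,,
\]
and similarly $P(x+a)=\E[W_-;Z=x]$. Thus $1+\psi^P_{\pm a}(Z)=\E[W_\pm\mid Z]$, and it suffices to bound $\Var W_+$ and $\Var(W_+-W_-)$.

Let $D=t^{-2}\,\E(T_+^2/J)$. Conditioning on $T_\pm$ and using $2T_+T_-\le T_+^2+T_-^2$, we get
\[
\Var W_\pm=\frac1t+(n_a-1)D\,,\qquad \Cov(W_+,W_-)\ge-D\,.
\]
So both claims follow from $D\le\o(t)/t$.
For $t\le1$ this is clear, since $\E T_+^2\le2t$. For $t\ge1$ write
\[
\frac1J=\frac1{T_++1}+\frac{(T_+-T_-)^+}{(T_++1)(T_-+1)}\,.
\]
Applying the first formula of \eqref{f:Poisson} in each variable, we obtain
\[
\E\frac{T_+^2}{J}\le t+\E\frac{T_+(T_+-T_-)^+}{T_-+1}\le t+\E(T_+-T_-+2)^+\le t+2+\sqrt{t/2}\le t+3\sqrt t\,.\qedhere
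\]
\end{proof}

Next we show that the numbers $I_a=I_a(P)$ control the three quantities that we need.
Let $P=P_{m,t}$, where $m\ge1$ and $t>0$. On $A\times\Gr$ consider the probability measure $\sigma$ and the function $\vartheta$ given by
\[
\sigma(a,x)=\frac{P(x)+P(x+a)}{2|A|}\,,\qquad \vartheta(a,x)=\frac12\left|\log\frac{P(x)}{P(x+a)}\right|\,.
\]
Under $\sigma$ the element $a$ is uniform, and
\begin{equation}\label{f:sinh}
\E_\sigma[\sinh^2\vartheta\mid a]=\frac18\sum_x(P(x)-P(x+a))^2\left(\frac1{P(x)}+\frac1{P(x+a)}\right)=\frac{I_a}{4}\,.
\end{equation}
For $s=\sinh^2\theta$, $\theta\ge0$, put $g(s)=4\theta\tanh\theta$. The derivatives
\[
\frac{d\,\theta^2}{ds}=\frac{2\theta}{\sinh2\theta}\,,\qquad g'(s)=\frac{2}{1+s}\left(1+\frac{2\theta}{\sinh2\theta}\right)
\]
are positive and decreasing. So $\theta^2$ and $g$ are increasing concave functions of $s$, and $g(s)\le4\log(1+s)\le4s$.
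Since $\partial_tP(x)=\E_a(P(x-a)+P(x+a)-2P(x))$, formula \eqref{f:sinh} and the Jensen inequality give
\begin{equation}\label{f:entropy}
\frac{d}{dt}H(P)=\E_a\sum_x(P(x)-P(x+a))\log\frac{P(x)}{P(x+a)}=\E_\sigma\,4\vartheta\tanh\vartheta\le\E_a\,g(I_a/4)\,.
\end{equation}
In the same way
\begin{equation}\label{f:alpha}
\alpha(P):=\langle\mu*\sqrt P,\sqrt P\rangle=\E_\sigma\frac1{\cosh\vartheta}\ge\E_a(1+I_a/4)^{-1/2}\,.
\end{equation}
Finally, $\E_aI_a\le4K/t$ by Lemma \ref{l:Fisher} and \eqref{f:n_a}, and so
\begin{equation}\label{f:energy}
\mathcal{E}:=\E_a\sum_x(P(x)+P(x+a))\log^2\frac{P(x)}{P(x+a)}=8\,\E_\sigma\vartheta^2\le8\arsinh^2\sqrt{K/t}\,.
\end{equation}

All remaining results are derived from the following proposition.

\begin{proposition}\label{p:main}
Suppose that $\M_+(A)\le\eps|A|$, where $0\le\eps<1$. Let $1\le m\le t$ and $t^{-1/2}\le\eta\le1/100$. Put $P=P_{m,t}$, $t_*=\min\{t,K\}$ and $\ell=\log(2K/t_*)$. Then either
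\begin{equation}\label{f:alt1}
\log N\le H(P)+O\left(\ell\sqrt{t_*/\eta}\right),
\end{equation}
or both of the inequalities
\begin{equation}\label{f:alt2}
(1-\eta)^4(1-\eps)\le1-\alpha(P)\,,\qquad \frac{\eps^2}{1-\eps^2}\ge(1-25\eta)\,\frac{4t}{K}
\end{equation}
hold.
\end{proposition}

\begin{proof}
We first show that $F=\log P$ is concentrated. Poincar\'e inequalities are used for the same purpose in the study of cutoff \cite{Salez}. Put $b_{k,l}=\E F(S_{k,l})$ and
\[
e^+_{k,l}=\E(F(S_{k+1,l})-F(S_{k,l}))^2\,,\qquad e^-_{k,l}=\E(F(S_{k,l+1})-F(S_{k,l}))^2\,.
\]
The Efron--Stein inequality and the symmetry between the summands give
\[
v_{k,l}:=\Var F(S_{k,l})\le k\,e^+_{k-1,l}+l\,e^-_{k,l-1}\,.
\]
Now substitute $k=m+T_+$ and $l=m+T_-$. Then $\E\, b_{k,l}=-H(P)$ and $\E(e^+_{k,l}+e^-_{k,l})=\mathcal{E}$.
We have $(b_{k+1,l}-b_{k,l})^2\le e^+_{k,l}$ and $(b_{k,l+1}-b_{k,l})^2\le e^-_{k,l}$, so $\Var b_{k,l}\le t\mathcal{E}$ by Lemma \ref{l:standard}.

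The event $\Omega=\{T_+,T_-\ge t/2\}$ fails with probability at most $8/t\le\eta/2$. On $\Omega$ we have $k\le3T_+$ and $l\le3T_-$, and hence $\E[v_{k,l};\Omega]\le3t\mathcal{E}$ by \eqref{f:Poisson}. Together with \eqref{f:energy} this gives
\[
\E[(F(Z)+H(P))^2;\Omega]\le4t\mathcal{E}\ll t_*\ell^2\,.
\]
By the Chebyshev inequality there is $\Delta\ll\ell\sqrt{t_*/\eta}$ such that
\[
\P(Z\notin B)\le\eta\,,\qquad\text{where}\quad B=\{x:P(x)\ge\nu\}\,,\quad \nu=e^{-H(P)-\Delta}\,.
\]

Our test function is $f=(\sqrt P-\eta\sqrt\nu)^+$. It satisfies $f\ge(1-\eta)\sqrt P$ on $B$, and
\[
(1-\eta)^3\le\|f\|_2^2\le1\,,\qquad|\supp f|\le\eta^{-2}\nu^{-1}\,.
\]
Put $\eps_t=(1+K/(4t))^{-1/2}$. We have $\eps_t^{-2}\le2K/t_*$, so if $|\supp f|>\eta\eps_tN$, then \eqref{f:alt1} holds. From now on assume that $|\supp f|\le\eta\eps_tN$.

Since $|f(x)-f(y)|\le|\sqrt{P(x)}-\sqrt{P(y)}|$, inequality \eqref{f:FK} gives
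\[
(1-\eps)(1-\eta)\|f\|_2^2\le\|f\|_2^2-\langle\mu*f,f\rangle=\frac12\,\E_a\sum_x(f(x)-f(x+a))^2\le1-\alpha(P)\,.
\]
This proves the first inequality in \eqref{f:alt2}.
Write $\o=\o(t)\le1+3\eta$. By \eqref{f:alpha}, Lemma \ref{l:Fisher} and the concavity of $1-(1+s)^{-1/2}$ we have $1-\alpha(P)\le\o(1-\eps_t)$. Hence
\begin{equation}\label{f:near1}
1-\eps_t\ge(1-7\eta)(1-\eps)\,.
\end{equation}

For small $\eps$ we need a second estimate. By \eqref{f:Poisson},
\[
\P(Z\pm X\notin B)=\E[T_\pm/t;Z\notin B]\le\eta+t^{-1/2}\le2\eta\,.
\]
So the set $\Gamma$ of pairs $(a,x)$ with $x,x+a\in B$ has $\sigma(\Gamma)\ge1-3\eta$.
By \eqref{f:sinh} and Lemma \ref{l:Fisher} we have $\E_\sigma\cosh^2\vartheta\le\o\eps_t^{-2}$. Now \eqref{f:FK} and \eqref{f:Holder} give
\[
\eps+\eta\eps_t\ge\langle\mu*f,f\rangle\ge(1-\eta)^2\,\E_\sigma[1/\cosh\vartheta;\Gamma]\ge(1-\eta)^2(1-3\eta)^{3/2}\o^{-1/2}\eps_t\,.
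\]
Thus $\eps\ge(1-9\eta)\eps_t$.

Note that $\eps_t^2/(1-\eps_t^2)=4t/K$. So the second inequality in \eqref{f:alt2} is trivial if $\eps\ge\eps_t$. Otherwise it follows from $\eps\ge(1-9\eta)\eps_t$, inequality \eqref{f:near1} and $1+\eps\le1+\eps_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $M=K\eps^2\ge1$ and
\[
\eta=\frac{M^{-1/3}}{100}\,,\qquad t_0=\frac{M}{4(1-\eps^2)}\,,\qquad t=(1+50\eta)t_0+\eta^{-2}\,.
\]
Then $(1-25\eta)t>t_0$, so the second inequality in \eqref{f:alt2} fails and \eqref{f:alt1} holds for $P=P_{1,t}$.
Considering the cases $\eps\le1/2$ and $\eps>1/2$, we see that $t_*\asymp M$ and $\ell\ll\log(2/\eps)$.
So the error term in \eqref{f:alt1} is $O(M^{2/3}\log(2/\eps))$.

The distribution $P_{1,0}$ is supported on $A-A$. Using \eqref{f:entropy}, Lemma \ref{l:Fisher}, \eqref{f:n_a} and the concavity of $g$, we get
\[
H(P)\le\log|A|+\log K+\int_0^t\o(s)\,g\left(\frac{K}{4s}\right)ds\,.
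\]
The substitution $u=(1+4s/K)^{-1/2}$ turns $g(K/(4s))$ into $2u\log\frac{1+u}{1-u}$. Therefore
\[
\int_0^{t_0}g\left(\frac K{4s}\right)ds=K\int_{\sqrt{1-\eps^2}}^1\frac1{u^2}\log\frac{1+u}{1-u}\,du=2KR(\eps)\,.
\]
The last equality holds because $R$, as a function of $u$, vanishes at $1$ and has derivative $-\frac1{2u^2}\log\frac{1+u}{1-u}$.

It remains to estimate the other terms. We have
\[
\log K+\int_0^t(\o(s)-1)\,g\left(\frac K{4s}\right)ds\ll\log K+\int_0^ts^{-1/2}\log\left(1+\frac Ks\right)ds\ll\ell\sqrt{t_*}\,.
\]
Also $t-t_0\ll\eta t_0$ and $g(K/(4t_0))\le8\log(1/\eps)$, whence
\[
\int_{t_0}^tg\left(\frac K{4s}\right)ds\ll M^{2/3}\,\frac{\log(1/\eps)}{1-\eps^2}\ll M^{2/3}\log\frac2\eps\,.
\]
Substituting these bounds into \eqref{f:alt1}, we obtain \eqref{f:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
We may assume that $\M(A)\le|A|/2$, and $K\ge4$ if $C$ is large. Put $\eps=\max\{\M(A)/|A|,K^{-1/2}\}$ and $M=K\eps^2$.
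Theorem \ref{t:main} gives $L\ll M\log(2K/M)\ll\sqrt{KM}$.
Hence $\log(2K/M)\ll\log(2K/L)$ and $M\gg L/\log(2K/L)$.
For large $C$ this implies $M>1$, so that $\eps=\M(A)/|A|$.
\end{proof}

Identity \eqref{f:score} with $b=-a$ has not been used so far, and it gives two refinements.
The first concerns groups of exponent two. Let $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}\label{t:binary}
Fix $0<\eps<1$. Let $\Gr=\F_2^n$ and suppose that $\FF{A}(\chi)\le\eps|A|$ for all $\chi\ne\chi_0$. Then, as $K\to\infty$,
\[
\log\frac1\d\le2K\,h\left(\frac{1-\sqrt{1-\eps^2}}{2}\right)+o(K)\,.
\]
\end{theorem}

In $\F_2^n$ one can always take $2K=|A|+1$. With this choice Theorem \ref{t:binary} becomes the first bound of \cite{MRRW} for the linear code whose generator matrix has the elements of $A$ as columns.
As $\eps\to1$, the main term tends to $2K\log2$, the sharp exponent in the Freiman--Ruzsa theorem of Green and Tao \cite{GT}.

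\begin{proof}
Put $u_a(P)=(1+4/I_a(P))^{-1/2}$, with $u_a(P)=0$ if $I_a(P)=0$. We claim that
\begin{equation}\label{f:submult}
u_a(P*Q)\le u_a(P)u_a(Q)
\end{equation}
for positive distributions $P,Q$.
We may assume that $I=I_a(P*Q)$ is positive, and then so are $I'=I_a(P)$ and $I''=I_a(Q)$.
Let $\psi'=\psi_a^P(U)$ and $\psi''=\psi_a^Q(V)$.
Since $a+a=0$, formula \eqref{f:score} shows that each of $\psi'$, $\psi''$ and $-\psi'\psi''/2$ has conditional expectation $\psi_a^{P*Q}(U+V)$ given $U+V$.
These three variables are orthogonal, with second moments $I'$, $I''$ and $I'I''/4$.
Taking their convex combination of least norm, we get $1/I\ge1/I'+1/I''+4/(I'I'')$, which is \eqref{f:submult}.

Let $\tau=\sqrt K$ and $r_a=\tau(I_a(P_{1,\tau})+2)$. By Lemma \ref{l:Fisher} we have $\E_ar_a\le K+o(K)$.
The inequality $\log(1+y)\ge2y/(2+y)$ gives $u_a(P_{1,\tau})\le e^{-2\tau/r_a}$.
If $\tau\le s\le m\tau$, then $P_{m,s}$ is the convolution of $\lfloor s/\tau\rfloor$ copies of $P_{1,\tau}$ and one more distribution. So \eqref{f:submult} gives
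\begin{equation}\label{f:decay}
u_a(P_{m,s})\le e^{-x_a(s)}\,,\qquad x_a(s):=2(s-\tau)/r_a\,.
\end{equation}
Put $\beta(x)=\sqrt{1-e^{-2x}}$ and $\gamma(x)=h((1-e^{-x})/2)$, so that $\gamma'(x)=e^{-x}\artanh e^{-x}$.

Fix $\eps'\in(\eps,1)$. From now on the implied constants may depend on $\eps$ and $\eps'$.
Choose $t>\tau$ with $\E_a\beta(x_a(t))=\eps'$.
Since $1-\beta(x)\le1/(2x)$, we have $t=O(K)$.
Let $m=\lceil t/\tau\rceil=O(\sqrt K)$ and $P=P_{m,t}$.
By \eqref{f:alpha} and \eqref{f:decay} we have $\alpha(P)\ge\eps'$.
For a small fixed $\eta$ the first inequality in \eqref{f:alt2} therefore fails, and Proposition \ref{p:main} gives $\log N\le H(P)+o(K)$.

By \eqref{f:rho} we have $H(q_j)-H(q_{j-1})=\E\log\rho_j\le\log K$, and $P_{m,0}=q_{2m}$. Hence
\begin{equation}\label{f:start}
H(P_{m,0})\le\log|A|+2m\log K\,.
\end{equation}
Now integrate \eqref{f:entropy}. By Lemma \ref{l:Fisher} the interval $[0,\tau]$ contributes $O(\tau\log K)$.
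On $[\tau,t]$ we have $g(I_a/4)=4u_a\artanh u_a\le4\gamma'(x_a(s))$. It follows that
\begin{equation}\label{f:weighted}
\log(1/\d)\le2\,\E_a\,r_a\gamma(x_a(t))+o(K)\,.
\end{equation}

It remains to show that equal values of $r_a$ are the worst case.
Let $\kappa=\gamma'/\beta'$. If $e^{-x}=\tanh\theta$, then $\kappa(x)=\theta/\sinh\theta$ and
\[
(\log\kappa)'(x)=\frac{\coth\theta-1/\theta}{2\sinh x}\le\frac1{2x}\,.
\]
So $\kappa(x)/x$ decreases. Define $x_0$ by $\beta(x_0)=\eps'$ and put $c=\kappa(x_0)/x_0$.
Then $\kappa\le cx$ on $[x_0,x]$ if $x>x_0$, and $\kappa\ge cx$ on $[x,x_0]$ if $x<x_0$.
In both cases, integrating $\gamma'=\kappa\beta'$, we get
\[
\gamma(x)\le\gamma(x_0)+cx\,(\beta(x)-\eps')\,.
\]
Take $x=x_a(t)$, multiply by $r_a$ and average over $a$. The last term disappears, because $r_ax_a(t)$ does not depend on $a$.
Thus \eqref{f:weighted} gives $\log(1/\d)\le2K\gamma(x_0)+o(K)$.
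Since $e^{-x_0}=\sqrt{1-\eps'^2}$ and $\eps'$ can be taken arbitrarily close to $\eps$, the theorem follows.
\end{proof}

The second refinement holds in all groups and concerns very sparse sets.
Compare \cite[Lemma 4.2]{GR}, where a bound of this shape is proved for $A-A$ with the exponent $1/(2K^2)$, and \cite{FMT}, where the spectral gap of an abelian Cayley graph is bounded in terms of its degree.

\begin{theorem}\label{t:sparse}
There is an absolute constant $C$ such that $\M(A)\ge(1-C\d^{2/K})|A|$ for all $\Gr$ and $A$.
\end{theorem}

\begin{proof}
Suppose first that $\M_+(A)\le\eps|A|$, where $0\le\eps<1$.
Let $P=P_{2,s}=Q*Q$, where $Q=P_{1,s/2}$. Formula \eqref{f:score} with $b=-a$ gives
\[
(\psi_a^P+\psi_{-a}^P)(U+V)=-\E[\psi_a^Q(U)\psi_{-a}^Q(V)\mid U+V]\,.
\]
The second moment of this variable is at most $I_a(Q)^2\le(8n_a/s)^2$.
Put $y=n_a+1$. By the second bound of Lemma \ref{l:Fisher} and the parallelogram law,
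\[
g(I_a(P)/4)\le I_a(P)\le\frac{\o(s)y}{2s}+\frac{16y^2}{s^2}\,.
\]
We use this for $s\ge y$, and the bound $g(I_a(P)/4)\le4\log(1+y/s)$ for $s\le y$. For every $t>0$ we obtain
\[
\int_0^tg(I_a(P_{2,s})/4)\,ds\le\frac y2\log\left(1+\frac ty\right)+O(y)\,.
\]
The function $y\log(1+t/y)$ is increasing and concave. Estimate \eqref{f:start} holds in any group, so \eqref{f:entropy} and \eqref{f:n_a} give
\[
H(P_{2,t})\le\log|A|+\frac{K+1}{2}\log\left(1+\frac t{K+1}\right)+O(K)\,.
\]
For $\eta=1/100$ and $t=10^4K/(1-\eps)$ the second inequality in \eqref{f:alt2} fails. Hence
\begin{equation}\label{f:one_sided}
\log\frac1\d\le\frac{K+1}2\log\frac1{1-\eps}+O(K)\,.
\end{equation}

Now let $\eps=\M(A)/|A|$; we may assume that $\eps<1$. Put $r=\lfloor(1-\eps)^{-1/2}\rfloor$ and $A'=A\times\{1\}\subseteq\Gr\times\Z/r\Z$.
This set has the same doubling as $A$ and has density $\d/r$.
Moreover, $\M_+(A')\le\eps|A'|$, because $\cos(2\pi/r)\le1-8/r^2\le\eps$ if $r\ge2$.
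Applying \eqref{f:one_sided} to $A'$, we get $\log(1/\d)\le\frac K2\log\frac1{1-\eps}+O(K)$, as required.
\end{proof}

Random sets show how close Corollary \ref{c:main} and Theorem \ref{t:sparse} are to the truth.

\begin{example}\label{e:random}
Let $K\ge3$ be an integer and $N\ge2K^2$. Choose $K$ elements of $\Gr$ independently at random. With probability at least $3/4$ they are distinct, and then they form a set $A$ with $|A-A|\le K|A|$ and $\d\le N^{-1/2}$.
By the Hoeffding inequality and the union bound, with probability at least $1/2$ we have
\[
\M^2(A)\ll K\log N\ll\frac{|A|^2}{K}\log\frac1\d\,.
\]
So \eqref{f:cor} is optimal up to the factor $\log(2K/L)$.

Now let $\Gr=\Z/N\Z$, where the prime $N$ is large in terms of $K$, and let $N^{-2}\le\zeta\le1$.
Fix $\chi\ne\chi_0$ and let $\theta_1,\dots,\theta_K\in\mathbb{R}/\Z$ be the phases of $\chi$ at the chosen elements.
If $|\FF{A}(\chi)|\ge(1-\zeta)K$, then $\sum_i\|\theta_i-\theta\|^2\le\zeta K$ for some $\theta$ in a fixed net of size $O(\zeta^{-1/2})$.
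For each $\theta$ this has probability at most $e^K(\E\, e^{-\|\theta_1-\theta\|^2/\zeta})^K\le O(\sqrt\zeta)^K$.
The union bound over $\chi$ and $\theta$ thus gives a set with $\M(A)\le(1-c\,\d^{2/(K-1)})|A|$, where $c>0$ is absolute.

In both cases we can pass to $A\times H\subseteq\Gr\times H$ and obtain arbitrarily large sets with the same $K$, $\d$ and $\M(A)/|A|$.
\end{example}

Our bounds for doubling $K$ have the same order as the known bounds for sets of size $K$. It would be interesting to know whether the two problems are in fact equivalent.

\begin{problem}
Let $|A-A|\le K|A|$ and $\d\le K^{-3}$. Is there always a set $\Lambda$ of $O(K)$ elements, in an abelian group of order at least $\d^{-c}$, with $\M(\Lambda)/|\Lambda|\ll\M(A)/|A|$? Here $c>0$ and the implied constants should be absolute.
\end{problem}

\end{document}
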